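\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\tH{\widetilde{H}}

\begin{document}
\title[Sobolev spaces on p.c.f. sets with general measures]{Sobolev spaces on p.c.f. self-similar sets with general measures: Critical intervals and interpolation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Sobolev spaces $H^{\sigma,p}$, $H_0^{\sigma,p}$ and $H_{00}^{\sigma,p}$, $1<p<\infty$, on a p.c.f. self-similar set. The measure need not be self-similar: it is any atomless measure with a doubling property at the finitely many boundary points. First, we describe $H_0^{\sigma,p}$ by the vanishing of tangents. Second, we find all orders at which $H_0^{\sigma,p}\neq H_{00}^{\sigma,p}$. They form an explicit union of intervals. Last, we prove interpolation theorems for all real orders, and show that the interpolation formulas of Cao and Qiu hold if and only if the measure has a uniform dimension along every boundary address. This covers all self-similar measures and the Kusuoka measure on the Sierpinski gasket.
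\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a smooth Euclidean domain, the theory of Lions and Magenes \cite{LM} identifies $H_0^\sigma$ by boundary conditions and computes its interpolation spaces, with exceptional behavior at $\sigma\in\frac12+\mathbb{Z}_+$. On a p.c.f. self-similar set $K$ with boundary $V_0$, Sobolev spaces were introduced by Strichartz \cite{S2} through Kigami's Laplacian \cite{Ki}. The role of Taylor polynomials is played there by multiharmonic tangents \cite{S1}.

Continuing \cite{CQ1}, Cao and Qiu \cite{CQ2} carried the Lions--Magenes theory over to $K$. They proved that $H_0^\sigma$ consists of the functions in $H^\sigma$ with zero tangent, that $H_0^\sigma=H_{00}^\sigma$ outside a countable set of critical orders, and that, for $\sigma_0\neq\sigma_1$ and $\sigma_\theta=(1-\theta)\sigma_0+\theta\sigma_1$,
\begin{equation}\label{eq:CQ}
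[H_0^{\sigma_0},H_0^{\sigma_1}]_\theta=H_{00}^{\sigma_\theta},\qquad
[H^{\sigma_0},H^{\sigma_1}]_\theta=\begin{cases}H^{\sigma_\theta},&\sigma_\theta\geq0,\\ (H_{00}^{-\sigma_\theta})',&\sigma_\theta<0.\end{cases}
\end{equation}
The Laplacian depends on an energy and on a measure $\mu$. For a given energy, these theorems concern one measure: the self-similar measure with weights $\mu_i=r_i^{d_H}$. This is assumption (\textbf{A2}) of \cite{CQ2}, where it is remarked that other self-similar weights can be allowed for $\sigma\geq2$. A second assumption (\textbf{A1}), that boundary points have a single address, is removed there in outline. The same authors have also studied $L^p$ Sobolev and Besov spaces for this measure, see \cite{CQ3,CQ4}. We have not had access to the text of \cite{CQ3}, and we claim no novelty for the passage to $p\neq2$ under (\textbf{A2}).

In this paper we give up the self-similarity of $\mu$ altogether, and we do not assume (\textbf{A1}). Write $K_u$ for the cell of a word $u$, $\cP$ for the set of addresses of boundary points, and $[\omega]_m$ for the first $m$ letters of $\omega$. Our standing assumption is the following.\vspace{0.1cm}

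\noindent(\textbf{B1}) \textit{$\mu$ is an atomless probability measure with full support, and for every $\omega\in\cP$ and every word $u$,}
\[\inf_{m\geq0}\ \mu(K_{[\omega]_mu})/\mu(K_{[\omega]_m})>0.\]

Apart from having full support and no atoms, $\mu$ is arbitrary outside any neighborhood of $V_0$. In Section 2 we attach to $\mu$ a function $\rho$, which serves as the distance to the boundary. We let $v_\omega(s)$ and $v_q(s)$ be the measures of the parts of $\{\rho\leq s\}$ along the address $\omega$ and around the point $q\in V_0$. The growth exponents of these functions fill compact intervals $I_\omega,I_q\subset(0,2]$. Under (\textbf{A2}) they all reduce to the spectral dimension $d_S$. We put $H_{00}^{\sigma,p}=\{f\in H^{\sigma,p}:\rho^{-\sigma}f\in L^p\}$. In the theorems below all exponents lie in $(1,\infty)$, and $0<\theta<1$.

Firstly, we define a tangent $T^{\sigma,p}f$ in a quotient of the space of multiharmonic germs at $V_0$ (Definition \ref{def:tan}).

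\begin{thm}\label{A}
For $\sigma\geq0$, we have $H_0^{\sigma,p}=\{f\in H^{\sigma,p}:T^{\sigma,p}f=0\}$. If every $v_\omega(s)$ is comparable to a power of $s$, then also
\[H_0^{\sigma,p}=\{f\in H^{\sigma,p}:\rho^{-\sigma'}f\in L^p\text{ for all }\sigma'<\sigma\}.\]
\end{thm}

Secondly, we compute the critical orders. Let $\omega=\tau\dot w\in\cP$, and let $A_wh=h\circ F_w$ act on the harmonic functions vanishing at the fixed point of $F_w$. Let $\mathcal{B}_\omega$ list the numbers $\log|\lambda|/\log r_w$, where $\lambda$ runs over the nonzero eigenvalues with algebraic multiplicity. This list does not depend on $\mu$. The \textit{critical intervals} are
\begin{equation}\label{eq:crit}
2j+\tfrac1pI_q\quad(q\in V_0),\qquad 2j+2\beta+\big(\tfrac1p-\beta\big)I_\omega\quad(\omega\in\cP,\ \beta\in\mathcal{B}_\omega),
\end{equation}
with $j\in\mathbb{Z}_+=\{0,1,\dots\}$. Denote their union by $\cC_p$.

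\begin{thm}\label{B}
For $\sigma\geq0$, we have $H_0^{\sigma,p}=H_{00}^{\sigma,p}$ if and only if $\sigma\notin\cC_p$. In that case the codimension of $H_0^{\sigma,p}$ in $H^{\sigma,p}$ is the number of intervals in the list (\ref{eq:crit}) that lie below $\sigma$.
\end{thm}

Lastly, we turn to interpolation. Put $\tH^{\sigma,p}=H^{\sigma,p}$ for $\sigma\geq0$. For $\sigma<0$, put $\tH^{\sigma,p}=(H_{00}^{-\sigma,p'})'$ and $H^{\sigma,p}=(H_0^{-\sigma,p'})'$.

\begin{thm}\label{C}
Let $1/p_\theta=(1-\theta)/p_0+\theta/p_1$. Then
\begin{align*}
[H_{00}^{\sigma_0,p_0},H_{00}^{\sigma_1,p_1}]_\theta&=H_{00}^{\sigma_\theta,p_\theta},\qquad\forall\sigma_0,\sigma_1\geq0,\\
[\tH^{\sigma_0,p_0},\tH^{\sigma_1,p_1}]_\theta&=\tH^{\sigma_\theta,p_\theta},\qquad\forall\sigma_0,\sigma_1\in\mathbb{R}.
\end{align*}
\end{thm}

By Theorems \ref{B} and \ref{C}, the formulas (\ref{eq:CQ}) hold under (\textbf{B1}) when the endpoint orders are not critical. A feature of \cite{CQ2} is that critical endpoints are allowed. We determine exactly when this remains possible.

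\begin{thm}\label{D}
For each $p$, the following are equivalent.

(a). For every $\omega\in\cP$, the interval $I_\omega$ is a single point.

(b). $\cC_p$ is countable.

(c). $[H_0^{\sigma_0,p},H_0^{\sigma_1,p}]_\theta=H_{00}^{\sigma_\theta,p}$ for all $0\leq\sigma_0<\sigma_1$ and all $\theta$.

(d). $[H^{\sigma_0,p},H^{\sigma_1,p}]_\theta=\tH^{\sigma_\theta,p}$ for all real $\sigma_0<\sigma_1$ and all $\theta$.
\end{thm}

Every self-similar measure satisfies (\textbf{B1}) and (a), and so does the Kusuoka measure on the Sierpinski gasket. The case $p=2$, $\mu_i=r_i^{d_H}$ gives back Theorems 2--4 of \cite{CQ2}.

The idea of splitting off a sequence of local multiharmonic approximations, and of measuring that sequence by its differences, is due to Cao and Qiu. Their implementation uses one operator acting on one space of multiharmonic functions. For a general measure, this space changes from scale to scale. We obtain uniform estimates by compactness, and then use that restriction to the next scale is triangular, with a diagonal determined by the energy. For negative orders we build a single retraction that works for both signs of $\sigma$. No multiplication by cutoff functions is used, in view of \cite{BST}.

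Intervals of exceptional parameters are known in the abstract interpolation theory of subspaces, see Ivanov and Kalton \cite{IK} and \cite{ACK}. See \cite{Au} for recent work on that theory. For weights on an interval, the comparison of low order interpolation spaces with and without a boundary condition was studied by Parfenov \cite{Pa}. Other borrowed ideas are credited where they are used.

Section 2 contains definitions and Section 3 the uniform estimates. We split the Sobolev spaces in Section 4, prove Theorems \ref{A} and \ref{B} in Section 5, and prove Theorems \ref{C} and \ref{D} in Section 6. Section 7 gives examples. In Section 8 we show that (\textbf{B1}) cannot simply be dropped.

\section{Preliminaries}

Let $K$ be a connected p.c.f. self-similar set with more than one point, generated by injective contractions $F_1,\dots,F_N$. Let $\pi$ be its coding map, $\cP$ its post critical set, and $V_0=\pi(\cP)$. For a word $u$ of length $l$, we call $K_u=F_uK$ an \textit{$l$-cell} and the points of $F_uV_0$ its \textit{vertices}. Cells whose words are incomparable meet only in common vertices. We have $\pi^{-1}(V_0)=\cP$, and hence $K_u\cap V_0\subset F_uV_0$. Every $\omega\in\cP$ has the form $\tau\dot w=\tau ww\cdots$. The fixed point $\pi(\dot w)$ of $F_w$ lies in $V_0$ and has only one address. See \cite[Chapter 1]{Ki}.

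Functions are complex valued, and pairings are bilinear. We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ for a two-sided one.

\subsection{Dirichlet forms and Laplacians}
We fix a regular harmonic structure with weights $0<r_i<1$, and use the following facts from \cite[Chapter 3]{Ki}. The domain of the energy $\cE$ is dense in $C(K)$. A continuous $f$ belongs to it exactly when every $f\circ F_i$ does, and $\cE(f,f)=\sum_ir_i^{-1}\cE(f\circ F_i,f\circ F_i)$. Harmonic functions are parametrized by their values on $V_0$. The Green function $g$ is continuous and symmetric on $K\times K$ and does not depend on a measure. For any Borel probability measure $\nu$, the operator $G_\nu u=\int g(\cdot,y)u(y)d\nu(y)$ maps $L^1(\nu)$ into $dom_0\cE=\{\varphi\in dom\cE:\varphi|_{V_0}=0\}$, and $\cE(G_\nu u,\varphi)=\int u\varphi\,d\nu$ for $\varphi\in dom_0\cE$.

Call $\nu$ \textit{admissible} if it has full support and no atoms. For such $\nu$, $f\in dom\cE$ and $u\in L^1(\nu)$, the equation $\Delta f=u$ means that $f+G_\nu u$ is harmonic. For $1\leq p\leq\infty$, let
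\[W^{2k,p}(\nu)=\{f:\Delta^jf\in L^p(\nu),\ 0\leq j\leq k\},\]
with norm $\sum_j\|\Delta^jf\|_p$, and let $\cH_{k-1}(\nu)=\ker\Delta^k$. Every $f\in W^{2k,1}(\nu)$ satisfies
\begin{equation}\label{eq:rep}
f=\sum_{j<k}(-G_\nu)^ja_j+(-G_\nu)^k\Delta^kf,
\end{equation}
where $a_j$ is harmonic and equals $\Delta^jf$ on $V_0$. In particular the values $\Delta^jh(q)$, $j<k$, $q\in V_0$, are free coordinates on $\cH_{k-1}(\nu)$.

The normal derivative is $\partial_nf(q)=\cE(a_0,h_q)+\int h_q\Delta f\,d\nu$, where $h_q$ is harmonic with boundary values $1_{\{q\}}$. The Gauss--Green formula reads $\cE(f,\varphi)=-\int\varphi\Delta f\,d\nu+\sum_{V_0}\varphi\,\partial_nf$. Iterating it gives, for $h\in\cH_{k-1}(\nu)$,
\begin{equation}\label{eq:GG}
\int h\,\Delta^kf\,d\nu=\sum_{j<k}\sum_{V_0}\big(\Delta^jh\;\partial_n\Delta^{k-1-j}f-\partial_n\Delta^jh\;\Delta^{k-1-j}f\big).
\end{equation}
We call $(\Delta^jf(q),\partial_n\Delta^jf(q))_{j<k}$ the \textit{$k$-jet} of $f$ at $q$.

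Put $\nu^u(E)=\nu(F_uE)/\nu(K_u)$. Self-similarity of the energy gives
\begin{equation}\label{eq:scale}
\Delta_{\nu^u}(f\circ F_u)=r_u\nu(K_u)\,(\Delta_\nu f)\circ F_u.
\end{equation}
We use (\ref{eq:scale}) to define $\Delta$, $W^{2k,p}$ and $\cH_{k-1}$ on the cell $K_u$, and we set $\partial_nf(F_uq)=r_u^{-1}\partial_n(f\circ F_u)(q)$. Then (\ref{eq:GG}) holds on cells. Summing the Gauss--Green formula over cells gives the usual \textit{gluing rule}. Suppose $K$ is divided into finitely many cells and $f$ is in $W^{2k,p}$ on each. Then $f\in W^{2k,p}(\nu)$ if and only if, for $j<k$, the function $\Delta^jf$ is continuous and its normal derivatives sum to zero at each vertex outside $V_0$. At $q\in V_0$, that sum equals $\partial_n\Delta^jf(q)$.

\subsection{The measure near the boundary}
For each $\omega\in\cP$, fix a representation $\omega=\tau\dot w$. We take the words $\tau$ so long that they are pairwise incomparable and two cells $K_\tau,K_{\tau'}$ can meet only at a common point $\pi(\omega)=\pi(\omega')$. Put
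\[K_{\omega,i}=K_{\tau w^i},\qquad\rho_{\omega,i}=\big(r_{\tau w^i}\,\mu(K_{\omega,i})\big)^{1/2}.\]
Let $\rho=\rho_{\omega,i}$ on $K_{\omega,i}\setminus K_{\omega,i+1}$, $\rho=0$ on $V_0$, and $\rho=1$ elsewhere. Under (\textbf{A2}) this is comparable to the weight $R(\cdot,V_0)^{(1+d_H)/2}$ of \cite{CQ2}.

For $0<s\leq s_0:=\min_\omega\rho_{\omega,0}$, let $K_\omega(s)$ be the largest $K_{\omega,i}$ with $\rho_{\omega,i}\leq s$. Put
\[U(s)=\bigcup_{\omega\in\cP}K_\omega(s),\qquad v_\omega(s)=\mu(K_\omega(s)),\qquad v_q(s)=\sum_{\pi(\omega)=q}v_\omega(s).\]
The sets $U(s)$ form a neighborhood base of $V_0$. Apply (\textbf{B1}) to $w$ and to another word of the same length. This gives $c\leq\mu(K_{\omega,i+1})/\mu(K_{\omega,i})\leq1-c$ for some $c>0$. Consequently
\begin{equation}\label{eq:time}
r_u\mu(K_u)\asymp s^2\quad\text{if }K_u=K_\omega(s),
\end{equation}
and there is $\delta>0$ with
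\begin{equation}\label{eq:vol}
(t/s)^2\lesssim v_\omega(t)/v_\omega(s)\lesssim(t/s)^\delta,\qquad0<t\leq s\leq s_0.
\end{equation}

\begin{definition}
For $v=v_\omega$ or $v=v_q$, let
\[\underline d=\sup\Big\{d:\frac{v(t)}{v(s)}\lesssim\Big(\frac ts\Big)^d\Big\},\qquad\overline d=\inf\Big\{d:\frac{v(t)}{v(s)}\gtrsim\Big(\frac ts\Big)^d\Big\},\]
where the inequalities are required uniformly for $0<t\leq s\leq s_0$. Denote the interval $[\underline d,\overline d]\subset[\delta,2]$ by $I_\omega$ or $I_q$ respectively.
\end{definition}

Let $\cH^\omega$ be the space of harmonic functions vanishing at $x=\pi(\dot w)$. Since $A_w^i\to0$ on $\cH^\omega$, all $\beta\in\mathcal{B}_\omega$ are positive. Hence the intervals (\ref{eq:crit}) with a given $j$ lie in $[2j+\delta/p,\infty)$. Moreover,
\begin{equation}\label{eq:one}
1\in\mathcal{B}_\omega.
\end{equation}
Indeed, $x$ has only one address, so $\partial_n(A_wh)(x)=r_w\partial_nh(x)$, and the functional $h\mapsto\partial_nh(x)$ is nonzero at $h_x-1\in\cH^\omega$.

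\subsection{Sobolev spaces}
When no measure is mentioned, it is $\mu$. Unless stated otherwise, $1<p<\infty$. We abbreviate $z=(\sigma,p)$, $z'=(-\sigma,p')$ and $z_\theta=(\sigma_\theta,p_\theta)$. Let $L^z$ be the space with norm $\|\rho^{-\sigma}f\|_p$. Let $\cD$ consist of the functions in $\bigcap_kW^{2k,\infty}$ that vanish near $V_0$.

\begin{definition}
Put $H^{2j,p}=W^{2j,p}$ and $H^{2j+2\theta,p}=[W^{2j,p},W^{2j+2,p}]_\theta$ for $j\in\mathbb{Z}_+$. For $\sigma\geq0$, let $H_0^z$ be the closure of $\cD$ in $H^z$, and let $H_{00}^z=H^z\cap L^z$ with the sum of the norms. For $\sigma<0$, put $H^z=(H_0^{z'})'$ and $\tH^z=(H_{00}^{z'})'$.
\end{definition}

We use the standard density, duality, reiteration and retraction theorems for the complex method \cite[4.2.2, 4.5.2, 4.6.1, 6.4.2]{BL}. We also use the Stein--Weiss theorem \cite[5.5.3]{BL}: spaces with norms $\|w_0f\|_{p_0}$ and $\|w_1f\|_{p_1}$ interpolate to the space with norm $\|w_0^{1-\theta}w_1^\theta f\|_{p_\theta}$. Thus $[L^{z_0},L^{z_1}]_\theta=L^{z_\theta}$.

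Let $\mathcal{L}=G^{-1}$ be the positive Dirichlet Laplacian on $L^2$. For real $\sigma$, define $H_D^z=\mathcal{L}^{-\sigma/2}L^p$ as a space of formal eigenfunction series. This makes sense because $G$ is injective and maps $L^1$ into $C(K)$. We have $(H_D^z)'=H_D^{z'}$, and $H_D^{2j,p}=G^jL^p$ is the closed subspace of $W^{2j,p}$ where $\Delta^if|_{V_0}=0$ for $i<j$.

\begin{lemma}\label{lem:HD}
$[H_D^{z_0},H_D^{z_1}]_\theta=H_D^{z_\theta}$. In particular, $H_D^z\subset H^z$ for $\sigma\geq0$.
\end{lemma}
\textit{Proof.} This is the standard argument by imaginary powers. The semigroup $e^{-t\mathcal{L}}$ is symmetric and sub-Markovian, so $\|\mathcal{L}^{it}\|_{p\to p}\leq C_pe^{C_p|t|}$ by \cite{Co}. Since $H_D^{\sigma+2,2}\subset H_D^{\sigma,p}\subset H_D^{\sigma-2,2}$, applying $e^{-t\mathcal{L}}$ and then truncating shows that finite eigenfunction sums are dense in $H_D^{z_0}\cap H_D^{z_1}$. By \cite[4.2.3]{BL}, functions with values in a finite span of eigenfunctions are then dense in the Calder\'on spaces of $(H_D^{z_0},H_D^{z_1})$ and $(L^{p_0},L^{p_1})$. The maps
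\[F(\zeta)\mapsto e^{(\zeta-\theta)^2}\mathcal{L}^{\pm((1-\zeta)\sigma_0+\zeta\sigma_1)/2}F(\zeta)\]
are therefore bounded between these two spaces. Evaluate at $\zeta=\theta$.\hfill$\square$

\section{Multiharmonic functions and smooth functions}

\subsection{Three uniform lemmas}
Call a family $\mathcal{M}$ of admissible measures \textit{uniform} if $\inf_{\nu\in\mathcal{M}}\nu(K_u)>0$ for every word $u$. Assumption (\textbf{B1}) says that the measures $\mu^{[\omega]_m}$ form such a family. In this subsection $k\geq1$, $\nu\in\mathcal{M}$, and constants are independent of $\nu$. For fixed $u$, the family $\{\nu^u\}$ is again uniform and $r_u\nu(K_u)\asymp1$. So each lemma can also be applied on any fixed cell.

\begin{lemma}\label{lem:unif}
For $h\in\cH_{k-1}(\nu)$,
\[\sum_{j<k}\|\Delta^jh\|_\infty\asymp\sum_{j<k}\max_{V_0}|\Delta^jh|\asymp\|h\|_{L^1(\nu)}.\]
The functions $h\in\bigcup_{\nu\in\mathcal{M}}\cH_{k-1}(\nu)$ with $\|h\|_\infty\leq1$ are equicontinuous. For $f\in W^{2k,1}(\nu)$, the $k$-jets of $f$ on $V_0$ are bounded by $C(\|f\|_1+\|\Delta^kf\|_1)$.
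\end{lemma}
\textit{Proof.} Write $\|h\|_*$ for the middle quantity. By (\ref{eq:rep}) and the continuity of $g$, it dominates the first quantity, and the functions with $\|h\|_*\leq1$ are equicontinuous.

Suppose that $\|h_i\|_*=1$ and $\|h_i\|_{L^1(\nu_i)}\to0$. Along a subsequence, $\nu_i$ converges weakly to some $\nu$, and the harmonic functions in (\ref{eq:rep}) converge to $a_0,\dots,a_{k-1}$, not all zero. Then $h_i\to h=\sum_j(-G_\nu)^ja_j$ uniformly. The limit $\nu$ may have atoms, but it has full support because cells are closed. Since $\int|h|d\nu=0$, we get $h=0$.

Boundary values now give $a_0=0$. Thus $G_\nu h'=0$ for the continuous function $h'=\sum_{j\geq1}(-G_\nu)^{j-1}a_j$. So $\int h'\varphi\,d\nu=0$ for all $\varphi\in dom_0\cE$, and $h'$ vanishes on the dense set $K\setminus V_0$. Repeating the argument gives $a_j=0$ for all $j$, a contradiction. The last assertion follows from the first one, (\ref{eq:rep}) and the formula for $\partial_n$.\hfill$\square$\vspace{0.1cm}

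The next lemma is a uniform version of the spline interpolation of Strichartz and Usher \cite{SU}.

\begin{lemma}\label{lem:herm}
Any collection $J$ of $k$-jets on $V_0$ is attained by a unique $h\in\cH_{2k-1}(\nu)$, and $\sum_j\|\Delta^jh\|_\infty\lesssim|J|$.
\end{lemma}
\textit{Proof.} Let $h\in\cH_{2k-1}(\nu)$ have jets $J$, and put $u=\Delta^kh\in\cH_{k-1}(\nu)$. By (\ref{eq:GG}) and Lemma \ref{lem:unif},
\[\|u\|_1^2\leq\int\bar u\,\Delta^kh\,d\nu\lesssim\|u\|_1|J|.\]
So all the boundary values $\Delta^jh(q)$, $j<2k$, are $O(|J|)$. This proves the estimate and uniqueness. Existence follows because both spaces have dimension $2k\#V_0$.\hfill$\square$\vspace{0.1cm}

Let the \textit{core} $K^{(l)}$ be the union of the $l$-cells that do not meet $V_0$. These sets increase to $K\setminus V_0$. By equicontinuity we can fix $l$ such that
\begin{equation}\label{eq:core}
\|h\|_\infty\leq2\max_{K^{(l)}}|h|,\qquad\forall\nu\in\mathcal{M},\ h\in\cH_{k-1}(\nu),
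\end{equation}
and such that no $l$-cell contains two points of $V_0$.

\begin{lemma}\label{lem:cut}
(a). Let $x\in V_0$. There is a linear map $\chi$, acting on every $W^{2k,p}(\nu)$, $1\leq p\leq\infty$, such that $\chi f$ has zero $k$-jets on $V_0\setminus\{x\}$, $\chi f=f$ on each $l$-cell that misses $V_0\setminus\{x\}$, and
\[\|f-\chi f\|_{W^{2k,\infty}(\nu)}\lesssim\|f\|_1+\|\Delta^kf\|_1.\]

(b). Let $\xi$ be a linear functional on $\cH_{k-1}(\nu)$ with $|\xi(h)|\leq\|h\|_\infty$. There is $\psi$, supported in $K^{(l)}$ and with $\|\psi\|_{W^{2k,\infty}(\nu)}\lesssim1$, such that $\xi(h)=\int h\psi\,d\nu$.
\end{lemma}
\textit{Proof.} (a). Let $C$ be an $l$-cell containing some $q\in V_0\setminus\{x\}$. On $C$, subtract from $f$ the element of $\cH_{2k-1}(C)$ that has the $k$-jet of $f|_C$ at $q$ and zero $k$-jets at the other vertices. Do this on all such cells. The result lies in $W^{2k,p}(\nu)$ by the gluing rule, and Lemmas \ref{lem:unif} and \ref{lem:herm} give the estimate.

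(b). By (\ref{eq:core}) and Lemma \ref{lem:unif}, $\|h\|_\infty\lesssim\max|\Delta^jh(y)|$, where $j<k$ and $y$ runs over the vertices of the $l$-cells $C\subset K^{(l)}$. By Hahn--Banach, $\xi$ is a combination of these evaluations with bounded coefficients. So assume $\xi(h)=\Delta^jh(y)$. Use Lemma \ref{lem:herm} on $C$, with $2k$ in place of $k$, to find $\Psi$ whose $2k$-jets vanish except for $\partial_n\Delta^{k-1-j}\Psi(y)=1$. Then $\psi=\Delta^k\Psi$ has zero $k$-jets, so it extends by zero to $K$. It represents $\xi$ by (\ref{eq:GG}).\hfill$\square$

\subsection{Smooth functions}
Rogers, Strichartz and Teplyaev \cite{RST} constructed smooth bump functions using a self-similar measure or heat kernel estimates. Neither is available here. We use instead a Mittag-Leffler argument, of the kind known for powers of symmetric operators with finite deficiency indices \cite{Sch}. It rests on the following elementary fact.\vspace{0.1cm}

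\noindent($*$) \textit{A dense subspace of a Banach space meets each closed subspace of finite codimension in a dense subspace of the latter.}

\begin{lemma}\label{lem:smooth}
Let $\nu$ be admissible. The functions in $\bigcap_jW^{2j,\infty}(\nu)$ all of whose jets vanish on $V_0$ are dense in $L^p(\nu)$.
\end{lemma}
\textit{Proof.} Let $Y_j\subset W^{2j,p}(\nu)$ be the closed subspace of functions with zero $j$-jets, and $Y_0=L^p(\nu)$. By (\ref{eq:GG}), $\Delta^j$ is an isomorphism of $Y_j$ onto the annihilator $\cH_{j-1}^\perp\subset L^p(\nu)$, with inverse $(-G_\nu)^j$.

If $u\in L^{p'}(\nu)$ annihilates $Y_1=G_\nu\cH_0^\perp$, then $G_\nu u$ is harmonic. Hence $G_\nu u=0$ and $u=0$. So $Y_1$ is dense in $Y_0$. Since $\Delta^jY_{j+1}=Y_1\cap\cH_{j-1}^\perp$, fact ($*$) shows that $Y_{j+1}$ is dense in $Y_j$ for every $j$.

Given $f_0\in Y_0$, choose successively $f_{j+1}\in Y_{j+1}$ with $\|f_{j+1}-f_j\|_{W^{2j,p}}\leq2^{-j}\varepsilon$. The limit lies in every $Y_j$ and is within $2\varepsilon$ of $f_0$.\hfill$\square$

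\section{Splitting the Sobolev spaces}

\subsection{Pretangents}
Fix $k\geq1$, and let $l$ be as in Section 3 for the family $\{\mu^{[\omega]_m}\}$. Let $X(s)$ be the space of functions $h$ on $U(s)$ that lie in $\cH_{k-1}$ on each $K_\omega(s)$ and for which $\Delta^jh$, $j<k$, is continuous at $V_0$. Restriction maps $X(s)$ into $X(t)$ for $t<s$, and we usually omit it from the notation.

Put $s_n=s_0b^{-n}$ and
\[C_{\omega,n}=K_\omega(s_n)=K_{\omega,\iota_\omega(n)},\quad U_n=U(s_n),\quad Z_n=U_n\setminus U_{n+1},\quad X_n=X(s_n).\]
Here $b>1$ is fixed so large that $\iota_\omega(n+1)\geq\iota_\omega(n)+l$ for all $\omega$ and $n$. Then $C_{\omega,n+1}$ lies in an $l$-subcell of $C_{\omega,n}$ containing $\pi(\omega)$, and the core of $C_{\omega,n}$ lies in $Z_n$ up to a finite set. Also $\rho\asymp b^{-n}$ on $Z_n$. By (\ref{eq:scale}) and (\ref{eq:time}), the lemmas of Section 3.1 hold on $C_{\omega,n}$, uniformly in $n$, with the normalized measure and with $b^{-2n}\Delta$ in place of $\Delta$.

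We choose coordinates $\xi_{a,n}$ on $X_n$, with a finite index set independent of $n$. For $a=(q,j)$ with $q\in V_0$ and $j<k$, put
\[\xi_{a,n}(h)=b^{-2nj}\Delta^jh(q).\]
Its \textit{home cell} is a cell of largest measure among the $C_{\omega,n}$ with $\pi(\omega)=q$. Next fix a basis of each $\cH^\omega$ in which $A_w$ is upper triangular, with diagonal entries $\lambda_{\omega,i}$. For $a=(\omega,i,j)$ with $j<k$, and $C_{\omega,n}=K_u$, let $\xi_{a,n}(h)$ be the $i$-th coordinate of the harmonic function that agrees on $V_0$ with
\[b^{-2nj}\big((\Delta^jh)\circ F_u-\Delta^jh(\pi(\omega))\big).\]
Its home cell is $C_{\omega,n}$. In both cases let $m_{a,n}$ be the measure of the home cell.

Let $e_{a,n}$ be the dual basis of $X_n$. Then $|e_{a,n}|\lesssim1$, and $e_{a,n}$ is supported in cells of total measure $\lesssim m_{a,n}$. Lemma \ref{lem:cut}(b) gives $\psi_{a,n}\in W^{2k,\infty}$, supported in the core of the home cell, such that
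\begin{equation}\label{eq:psi}
\int h\psi_{a,n}d\mu=\xi_{a,n}(h)\quad(h\in X_n),\qquad\|\Delta^i\psi_{a,n}\|_\infty\lesssim\frac{b^{2ni}}{m_{a,n}}\quad(i\leq k).
\end{equation}
Define $P_nf=\sum_a\langle f,\psi_{a,n}\rangle e_{a,n}$, a projection onto $X_n$. By H\"older's inequality,
\begin{equation}\label{eq:norm}
\|P_nf\|_{L^p(U_n)}\lesssim\|f\|_{L^p(Z_n)},\qquad\|h\|_{L^p(U_n)}\asymp\sum_am_{a,n}^{1/p}|\xi_{a,n}(h)|\quad(h\in X_n).
\end{equation}

For $f\in X_n$ or $f\in W^{2k,p}$, define $E_nf$ to be zero outside $U_n$ and to be the cutoff $\chi f$ on each $C_{\omega,n}$, with $\pi(\omega)$ as the distinguished vertex. By the gluing rule, $E_nf\in W^{2k,p}$. It equals $f$ on $U_{n+1}$ and on the cores of the $C_{\omega,n}$. Therefore, for $h\in X_n$ and $i\leq k$,
\begin{equation}\label{eq:E}
\|\Delta^iE_nh\|_{L^\infty(C_{\omega,n})}\lesssim\frac{b^{2ni}\|h\|_{L^p(C_{\omega,n})}}{\mu(C_{\omega,n})^{1/p}},\qquad
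P_mE_nh=\begin{cases}h|_{U_m},&m\geq n,\\0,&m<n.\end{cases}
\end{equation}

\begin{definition}
For real $\sigma$, let $\ell^z$ be the space of sequences $y=(y_n)_{n\geq0}$, $y_n\in X_n$, with finite norm $\|y\|_{\ell^z}=\big\|\,b^{n\sigma}\|y_n\|_{L^p(U_n)}\big\|_{\ell^p}$. With $y_{-1}=0$, put
\[(\nabla y)_n=y_n-y_{n-1}|_{U_n},\quad\mathbf{P}f=(P_nf)_{n\geq0},\quad\cT=\nabla\mathbf{P},\quad\cR y=\sum_nE_ny_n.\]
Finally, let $M=\cR\cT$ and $Q=1-M$.
\end{definition}

The sequence $\mathbf{P}f$ corresponds to the pretangent of \cite{CQ2}. The sum $\cR y$ is locally finite on $K\setminus V_0$. By (\ref{eq:E}), $\cT\cR=1$, so $M^2=M$ and $\cT M=\cT$. The operator $\nabla$ is bounded and injective on $\ell^z$. By (\ref{eq:norm}), $\ell^z$ is a finite sum of weighted $\ell^p$ spaces with weights $b^{n\sigma}m_{a,n}^{1/p}$. Hence
\begin{equation}\label{eq:ell}
[\ell^{z_0},\ell^{z_1}]_\theta=\ell^{z_\theta}.
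\end{equation}

Put $\varphi_{a,n}=E_ne_{a,n}-E_{n+1}e_{a,n}$. Summation by parts gives
\begin{equation}\label{eq:M}
\cR\nabla y=\sum_{a,n}\xi_{a,n}(y_n)\varphi_{a,n},\qquad Mf=\sum_{a,n}\langle f,\psi_{a,n}\rangle\varphi_{a,n}.
\end{equation}
The transpose of $M$ is $M^*f=\sum_{a,n}\langle f,\varphi_{a,n}\rangle\psi_{a,n}$, and we set $Q^*=1-M^*$.

\begin{proposition}\label{prop:maps}
The following maps are bounded.

(a). $\mathbf{P},\cT:L^z\to\ell^z$ and $M,M^*:L^z\to L^z$ for all real $\sigma$, and $\cR:\ell^z\to L^z$ for $\sigma\leq0$.

(b). $\cT:H^z\to\ell^z$ and $\cR:\ell^z\to H^z$ for $0\leq\sigma\leq2k$. In this range, moreover,
\begin{equation}\label{eq:approx}
\|f-P_nf\|_{L^p(U_n)}\lesssim b^{-n\sigma}\|f\|_{H^z}.
\end{equation}

(c). $M,M^*:L^z\to H_{00}^z$, $\cR\nabla:\ell^z\to H_{00}^z$ and $Q:H^z\to H_{00}^z$ for $0\leq\sigma\leq2k$. In this range, moreover, $H_{00}^z=H_D^z\cap L^z$.
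\end{proposition}
\textit{Proof.} \textit{Step 1: the local operators.} The bounds for $\mathbf{P}$ and $\cT$ on $L^z$ follow from (\ref{eq:norm}). The function $\varphi_{a,n}$ vanishes outside $Z_n\cup Z_{n+1}$, its support has measure $\lesssim m_{a,n}$, and $\|\Delta^i\varphi_{a,n}\|_\infty\lesssim b^{2ni}$ for $i\leq k$. Let $g_n$ be the sum over $a$ of the $n$-th terms of $Mf$, or of $M^*f$. Then $g_n$ vanishes outside $Z_n\cup Z_{n+1}$, and (\ref{eq:psi}) with H\"older's inequality gives
\[\|\Delta^ig_n\|_p\lesssim b^{2ni}\|f\|_{L^p(Z_n\cup Z_{n+1})}.\]
For $\cR\nabla y$ the same holds with $\|y_n\|_p$ on the right. The supports have bounded overlap. So $M$ and $M^*$ are bounded on every $L^z$. Also, for $j\leq k$, the maps $M,M^*$ on $L^{2j,p}$ and $\cR\nabla$ on $\ell^{2j,p}$ are bounded into $H_D^{2j,p}\cap L^{2j,p}$.

\textit{Step 2: the map $\cR$.} By (\ref{eq:E}) and (\ref{eq:vol}),
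\[\|\Delta^iE_ny_n\|_{L^p(Z_m)}\lesssim b^{-(m-n)\delta/p}\,b^{2ni}\|y_n\|_p\qquad(m\geq n),\]
and $E_ny_n$ vanishes outside $U_n$. Young's inequality for sequences gives $\cR:\ell^{2j,p}\to W^{2j,p}$ for $j\leq k$, and $\cR:\ell^z\to L^z$ for $\sigma\leq0$.

\textit{Step 3: the map $\cT$.} Let $1\leq j\leq k$ and $f\in W^{2j,p}$. Apply (\ref{eq:rep}), with $j$ in place of $k$, on each $C_{\omega,n}$. The multiharmonic parts form an element $h\in X_n$, because the $\Delta^if$, $i<j$, are continuous. Since $g$ is bounded and $P_nh=h$,
\begin{align*}
b^{2nj}\|f-P_nf\|_{L^p(U_n)}&\lesssim b^{2nj}\|f-h\|_{L^p(U_n)}\lesssim\sum_\omega\mu(C_{\omega,n})^{-1/p'}\int_{C_{\omega,n}}|\Delta^jf|\,d\mu\\
&\lesssim\sum_{m\geq n}b^{-(m-n)\delta/p'}\|\Delta^jf\|_{L^p(Z_m)}.
\end{align*}
As in \cite[Lemma 3.8]{CQ2}, Young's inequality now gives
\begin{equation}\label{eq:poinc}
\big\|\,b^{2nj}\|f-P_nf\|_{L^p(U_n)}\big\|_{\ell^p}\lesssim\|\Delta^jf\|_p.
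\end{equation}
This proves $\cT:W^{2j,p}\to\ell^{2j,p}$ and (\ref{eq:approx}) for $\sigma=2j$. For $j=0$, both follow from (\ref{eq:norm}).

\textit{Step 4: the map $Q$.} The case $j=0$ is contained in Step 1. Let $1\leq j\leq k$, $f\in W^{2j,p}$ and $u=Qf\in W^{2j,p}$. Then $\cT u=0$, so $P_nu=0$ for all $n$. By (\ref{eq:poinc}), $\|u\|_{L^{2j,p}}\lesssim\|f\|_{W^{2j,p}}$. For $i<j$, Lemma \ref{lem:unif} on $C=C_{\omega,n}$ and (\ref{eq:vol}) give
\[|\Delta^iu(\pi(\omega))|\lesssim b^{2ni}\mu(C)^{-1/p}\big(\|u\|_{L^p(C)}+b^{-2nj}\|\Delta^ju\|_{L^p(C)}\big)=O\big(b^{2n(i-j+1/p)}\big).\]
This tends to zero. Hence $Q:W^{2j,p}\to H_D^{2j,p}\cap L^{2j,p}$ is bounded.

\textit{Step 5: fractional orders.} Interpolate between consecutive even orders, using Lemma \ref{lem:HD} and (\ref{eq:ell}). This gives (b), and it gives the bounds in (c) with target $H_D^z\cap L^z\subset H_{00}^z$. The identity $f=Qf+Mf$ then gives the opposite inclusion.\hfill$\square$

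\subsection{Test functions and the splitting}

\begin{proposition}\label{prop:dense}
For $0\leq\sigma\leq2k$, the space $H_{00}^z$ is a retract of $H_D^z\oplus L^z$, through maps independent of $z$. The space $\cD$ is dense in $H_{00}^z$.
\end{proposition}
\textit{Proof.} The maps are $f\mapsto(f,f)$ and $(f_1,f_2)\mapsto Qf_1+Mf_2$. It follows that $H_{00}^{2k,p}$ is dense in $H_{00}^z$, so we only need to approximate $f\in H_{00}^{2k,p}$.

The function $\eta_n=f1_{U_n}-E_nf$ vanishes outside $Z_n$. By Lemma \ref{lem:cut}(a), computing $\Delta^i$ cell by cell for $i\leq k$,
\[b^{2n(k-i)}\|\Delta^i\eta_n\|_p\lesssim\|\rho^{-2k}f\|_{L^p(U_n)}+\|\Delta^kf\|_{L^p(U_n)}\longrightarrow0.\]
So $E_nf\to0$ in $H_{00}^{2k,p}$, while $f-E_nf$ vanishes on $U_{n+1}$. We may therefore assume that $f$ vanishes on some $U_n$.

Then $f=G^ku$ with $u\in L^p(K\setminus U_n)$. Up to a finite set, $K\setminus U_n$ is a finite union of cells. By Lemma \ref{lem:smooth} on these cells and the gluing rule, the elements of $\cD$ vanishing on $U_n$ are dense in $L^p(K\setminus U_n)$. The map $u\mapsto G^ku|_{U_n}$ sends this space continuously into the finite dimensional space $X_n$. By ($*$), we can choose such elements $u_i\to u$ in its kernel. Then $G^ku_i\in\cD$ vanishes on $U_n$ and tends to $f$ in $W^{2k,p}$, hence in $H_{00}^{2k,p}$.\hfill$\square$

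\begin{theorem}\label{thm:split}
Let $0\leq\sigma\leq2k$ and $N^z=\{f\in H^z:\cT f=0\}$. Then $\cR$ is an isomorphism of $\ell^z$ onto a closed subspace of $H^z$, and
\[H^z=N^z\oplus\cR(\ell^z),\qquad H_{00}^z=N^z\oplus\cR(\nabla\ell^z),\qquad H_0^z=N^z\oplus\cR\big(\overline{\nabla\ell^z}\big),\]
where the closure is taken in $\ell^z$.
\end{theorem}
\textit{Proof.} The statements about $\cR$ and $H^z$ follow from $\cT\cR=1$ and Proposition \ref{prop:maps}(b). By part (c), both $N^z=QH^z$ and $\cR\nabla\ell^z$ lie in $H_{00}^z$. Conversely, if $f\in H_{00}^z$, then $\cT f=\nabla\mathbf{P}f\in\nabla\ell^z$ by part (a). Finally, $H_0^z$ is the closure of $H_{00}^z$ in $H^z$, by Proposition \ref{prop:dense}.\hfill$\square$

\section{The spaces $H_0^{\sigma,p}$ and the critical orders}

In this section $0\leq\sigma\leq2k$.

\subsection{Tangents}
Let $\mathcal{G}$ be the space of germs at $V_0$ of elements of $\bigcup_sX(s)$. It is finite dimensional, since $\dim X(s)$ is constant. For a linear functional $\phi$ on $\mathcal{G}$, put
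\[\|\phi\|_{s,p}=\sup\{|\phi(h)|:h\in X(s),\ \|h\|_{L^p(U(s))}\leq1\}.\]

\begin{definition}\label{def:tan}
Let $\Phi^z$ be the space of those $\phi$ for which
\[\int_0^{s_0}\big(s^\sigma\|\phi\|_{s,p}\big)^{p'}\frac{ds}{s}<\infty.\]
For $f\in H^z$, choose $h_s\in X(s)$ with $\|f-h_s\|_{L^p(U(s))}=O(s^\sigma)$. The tangent $T^zf\in\mathcal{G}/(\Phi^z)^\perp$ is defined by
\[\phi(T^zf)=\lim_{s\to0}\phi(h_s),\qquad\forall\phi\in\Phi^z.\]
\end{definition}

\begin{theorem}\label{thm:tan}
The tangent exists and does not depend on the choice of $h_s$. The map $T^z$ is bounded and surjective, and its kernel is $H_0^z$.
\end{theorem}
\textit{Proof.} The dual of $\ell^z$ consists of the sequences $\phi_n\in X_n'$ with $(b^{-n\sigma}\|\phi_n\|)\in\ell^{p'}$. Such a sequence annihilates $\nabla\ell^z$ exactly when $\phi_n(h)=\phi_{n+1}(h|_{U_{n+1}})$ for all $n$ and $h\in X_n$. This says that it comes from one functional $\phi$ on $\mathcal{G}$. Since $\|\phi\|_{s,p}$ is monotone in $s$, the summability condition is equivalent to $\phi\in\Phi^z$. Thus
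\begin{equation}\label{eq:ann}
(\nabla\ell^z)^\perp=\Phi^z,\qquad\langle\phi,\cT f\rangle=\lim_{n\to\infty}\phi(P_nf)\quad(\phi\in\Phi^z).
\end{equation}
A family $h_s$ exists by (\ref{eq:approx}). For any such family and $s_n\leq s<s_{n-1}$,
\[|\phi(h_s)-\phi(P_nf)|\leq\|\phi\|_{s_n,p}\|h_s-P_nf\|_{L^p(U_n)}=O\big(s_n^\sigma\|\phi\|_{s_n,p}\big)\to0.\]
So $\phi(T^zf)=\langle\phi,\cT f\rangle$. By Hahn--Banach and Theorem \ref{thm:split}, the kernel of $T^z$ is $H_0^z$. Finally, the tangent of $E_nh$ is the class of $h$, which gives surjectivity.\hfill$\square$

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Say that a positive sequence $\gamma$ \textit{decays geometrically} if $\gamma_{n+m}\lesssim\vartheta^m\gamma_n$ for some $\vartheta<1$ and all $n,m\geq0$. Say that it \textit{grows geometrically} if $1/\gamma$ decays geometrically. The next lemma is a classical fact about weighted shifts, compare \cite{Ri}.

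\begin{lemma}\label{lem:scalar}
Let $\gamma_{n+1}\lesssim\gamma_n$. Consider $(\nabla_0c)_n=c_n-c_{n-1}$, with $c_{-1}=0$, on the space with norm $\|\gamma c\|_{\ell^p}$. The closure of its range has codimension $1$ if $\sum\gamma_n^{-p'}<\infty$, and $0$ otherwise. The range is closed if and only if $\gamma$ decays or grows geometrically.
\end{lemma}
\textit{Proof.} The annihilator of the range consists of the constant sequences in the dual space, which gives the first claim. Since $\nabla_0$ is injective, its range is closed exactly when it is bounded below. In the decaying case, write $c_n=\sum_{i\leq n}(\nabla_0c)_i$. In the growing case, $c_n\to0$ and $c_n=-\sum_{i>n}(\nabla_0c)_i$. In both cases Young's inequality gives the lower bound.

Conversely, put $g_n=\gamma_n^p$. Testing the lower bound on $1_{[m,n)}$ gives
\[\sum_{m\leq i<n}g_i\leq C(g_m+g_n).\]
If $\liminf g_n<\infty$, then $\sum g_n<\infty$, and so $S_m:=\sum_{i\geq m}g_i\leq Cg_m$. Hence $S_{m+1}\leq(1-1/C)S_m$, and $g$ decays geometrically. If $g_n\to\infty$, then $S'_n:=\sum_{i\leq n}g_i\leq C'g_n$. Hence $S'_{n-1}\leq(1-1/C')S'_n$, and $g$ grows geometrically.\hfill$\square$\vspace{0.2cm}

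\textit{Proof of Theorem \ref{B}.} By Theorem \ref{thm:split}, $H_0^z=H_{00}^z$ if and only if $\nabla$ has closed range in $\ell^z$.

Let $h\in X_n$. On $C_{\omega,n}$, the function $\Delta^jh$ is the harmonic function with the same vertex values, minus the Green potential of $\Delta^{j+1}h$. The latter depends only on coordinates with a larger $j$. Order the indices $a$ by $j$, and then by $i$. We obtain
\[\xi_{a,n+1}(h)=b^{-2j}\lambda_a^{\iota_\omega(n+1)-\iota_\omega(n)}\xi_{a,n}(h)+\text{a combination of the }\xi_{a',n}(h),\ a'>a.\]
Here $\lambda_a=\lambda_{\omega,i}$ for $a=(\omega,i,j)$. For $a=(q,j)$, we read $\lambda_a$ and its powers as $1$. By (\ref{eq:norm}), $\nabla$ is therefore a finite upper triangular matrix of bounded operators. Call its diagonal entries $\nabla_a$.

If $\lambda_a=0$, then $\nabla_a$ is the identity. Otherwise, dividing the $n$-th entry of a sequence by $b^{-2nj}\lambda_a^{\iota_\omega(n)}$ turns $\nabla_a$ into $\nabla_0$, with weight
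\begin{equation}\label{eq:gamma}
\gamma_{a,n}=b^{n(\sigma-2j)}|\lambda_a|^{\iota_\omega(n)}m_{a,n}^{1/p}\asymp s_n^{2j+2\beta-\sigma}\,v(s_n)^{1/p-\beta}.
\end{equation}
Here $(\beta,v)=(0,v_q)$ for $a=(q,j)$, and $(\beta,v)=(\log|\lambda_a|/\log r_w,v_\omega)$ for $a=(\omega,i,j)$. We used $r_w^{\iota_\omega(n)}\asymp s_n^2/v_\omega(s_n)$, which is (\ref{eq:time}).

By the definition of $\underline d$ and $\overline d$, and by (\ref{eq:vol}), the sequence (\ref{eq:gamma}) decays geometrically exactly when $2j+2\beta-\sigma+(1/p-\beta)d>0$ for all $d\in[\underline d,\overline d]$. It grows geometrically exactly when this expression is negative for all such $d$. So $\nabla_a$ is invertible when $\sigma$ is below the corresponding interval (\ref{eq:crit}). It has closed range of codimension one when $\sigma$ is above that interval, and non-closed range when $\sigma$ belongs to it. The intervals with $j\geq k$ lie above $2k$ and play no role.

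It remains to pass from the $\nabla_a$ to $\nabla$. By triangularity and (\ref{eq:ann}),
\begin{equation}\label{eq:dim}
\dim\Phi^z=\dim\ker\nabla^*\leq\sum_a\dim\ker\nabla_a^*<\infty.
\end{equation}
Separate the first index and write
\[\nabla=\begin{pmatrix}\nabla_1&B\\0&\nabla'\end{pmatrix}=\begin{pmatrix}1&0\\0&\nabla'\end{pmatrix}\begin{pmatrix}1&B\\0&1\end{pmatrix}\begin{pmatrix}\nabla_1&0\\0&1\end{pmatrix}.\]
Suppose $\nabla$ has closed range. Then it is Fredholm and bounded below. Its restriction $\nabla_1$ is bounded below, hence Fredholm, and the factorization shows that $\nabla'$ is Fredholm. By induction every $\nabla_a$ has closed range. Conversely, if every $\nabla_a$ has closed range, then $\nabla$ is Fredholm and its index is the sum of their indices. All these operators are injective, so this also gives the codimension.\hfill$\square$\vspace{0.2cm}

\textit{Proof of Theorem \ref{A}.} The first assertion is Theorem \ref{thm:tan}. For $\sigma=0$ the second follows from Proposition \ref{prop:dense}, so let $\sigma>0$. If each $v_\omega$ is comparable to a power, so is each $v_q$. The critical intervals are then points $\sigma_a$, and $\gamma_{a,n}\asymp b^{n(\sigma-\sigma_a)}$.

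Let $0\leq\sigma'<\sigma$ be such that $[\sigma',\sigma)$ misses $\cC_p$. By (\ref{eq:dim}), Lemma \ref{lem:scalar} and Theorem \ref{B},
\[\dim\Phi^{\sigma,p}\leq\#\{a:\sigma_a<\sigma\}=\dim\Phi^{\sigma',p}.\]
Since $\Phi^{\sigma',p}\subset\Phi^{\sigma,p}$, these spaces coincide, and so do the two tangents of any $f\in H^{\sigma,p}$. Thus $H_0^{\sigma,p}=H^{\sigma,p}\cap H_0^{\sigma',p}=H^{\sigma,p}\cap L^{\sigma',p}$ for all such $\sigma'$.\hfill$\square$

\section{Interpolation theorems}

By Proposition \ref{prop:dense}, $H_{00}^z$ is reflexive and contains $\cD$ densely. So all the spaces $\tH^z$ are spaces of linear functionals on $\cD$, and $L^p$ is dense in $\tH^{\sigma,p}$ for $\sigma<0$. Also $\tH^z\subset\tH^{-2k,p_*}$ continuously if $\sigma\geq-2k$ and $p\geq p_*$.

\subsection{A retraction for real orders}

\begin{theorem}\label{thm:retract}
For $|\sigma|\leq2k$, the formulas
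\[\mathcal{J}f=(Q^*Qf,\ M^*Qf,\ \cT Mf),\qquad\Pi(f_1,f_2,y)=f_1+M^*f_2+\cR y\]
define bounded maps $\mathcal{J}:\tH^z\to H_D^z\oplus L^z\oplus\ell^z$ and $\Pi:H_D^z\oplus L^z\oplus\ell^z\to\tH^z$. They are consistent for different $z$, and $\Pi\mathcal{J}=1$.
\end{theorem}
\textit{Proof.} Let $\sigma\geq0$. By Proposition \ref{prop:maps}, $Q^*=1-M^*$ is bounded on $H_{00}^z$. Hence the maps
\begin{equation}\label{eq:three}
Q^*Q:H^z\to H_{00}^z,\qquad Q^*M:L^z\to H_{00}^z,\qquad M^*:L^z\to H_{00}^z
\end{equation}
are bounded. Together with Proposition \ref{prop:maps} and $H_{00}^z\subset H_D^z\subset H^z$, this shows that $\mathcal{J}$ and $\Pi$ are bounded. On $L^p$, both $M$ and $M^*$ are projections, so
\[\Pi\mathcal{J}=Q^*Q+M^*Q+M=1.\]

Let $\sigma<0$. Use (\ref{eq:three}) at $z'$, restrict the first map to $H_D^{z'}$, and take transposes. We obtain bounded maps
\[Q^*Q:\tH^z\to H_D^z,\qquad M^*Q:\tH^z\to L^z,\qquad M:\tH^z\to L^z,\]
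which extend the maps of the same names on $L^p$. Since $\cT:L^z\to\ell^z$ is bounded, so is $\mathcal{J}$. The transposes of the inclusions of $H_{00}^{z'}$ in $H_D^{z'}$ and in $L^{z'}$ map $H_D^z$ and $L^z$ boundedly into $\tH^z$. We read $\Pi$ through these maps, and it is bounded by Proposition \ref{prop:maps}(a). The identity $\Pi\mathcal{J}=1$ extends from $L^p$ by density. By density again, the maps for all $z$ with $p\geq p_*$ are restrictions of those for $(-2k,p_*)$.\hfill$\square$\vspace{0.2cm}

\textit{Proof of Theorem \ref{C}.} Choose $k$ with $2k>\max(|\sigma_0|,|\sigma_1|)$. Each of the families $H_D^z$, $L^z$ and $\ell^z$ is stable under complex interpolation in $(\sigma,1/p)$. Apply the retraction theorem to Proposition \ref{prop:dense} and to Theorem \ref{thm:retract}.\hfill$\square$

\subsection{Proof of Theorem \ref{D}}
We use Wolff's theorem \cite{W} in the following form. Let $B_1\supset B_2\supset B_3\supset B_4$ be Banach spaces with continuous inclusions, with $B_4$ dense in $B_2$ and $B_3$. If $B_2=[B_1,B_3]_\alpha$ and $B_3=[B_2,B_4]_\eta$, where $0<\alpha,\eta<1$, then $B_3=[B_1,B_4]_{\eta/(1-\alpha+\alpha\eta)}$. Note also that the spaces $H^z$, $\sigma\geq0$, are reflexive by Theorem \ref{thm:retract}. We omit the exponent $p$ from the notation.

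(a)$\Leftrightarrow$(b). Suppose $I_\omega=\{d_\omega\}$ for all $\omega$. Then $v_q$ is comparable to the sum of those $v_\omega$, $\pi(\omega)=q$, for which $d_\omega$ is least. So $I_q$ is a point too, and $\cC_p$ is locally finite. Conversely, by (\ref{eq:one}), $\cC_p$ contains $2-\frac1{p'}I_\omega$ for every $\omega$.

(b)$\Rightarrow$(c). By Theorem \ref{C}, $H_{00}^{\sigma_\theta}\subset[H_0^{\sigma_0},H_0^{\sigma_1}]_\theta\subset H^{\sigma_\theta}$. The space $\cD$ is dense in $H_0^{\sigma_1}$, hence in the middle space, which therefore lies in $H_0^{\sigma_\theta}$. By Theorem \ref{B}, (c) holds whenever $\sigma_\theta\notin\cC_p$. For any other $\theta$, choose $0<\theta'<\theta<\theta''<1$ with $\sigma_{\theta'},\sigma_{\theta''}\notin\cC_p$, and use reiteration and Theorem \ref{C}.

(c)$\Rightarrow$(b). Suppose $\cC_p$ contains a nondegenerate interval, and take $2k$ above it. The spaces $\Phi^\sigma\subset\mathcal{G}'$ increase with $\sigma$, so they are constant on some $[\sigma_0,\sigma_1]\subset\cC_p$ with $\sigma_0<\sigma_1$. Let $S$ be a linear right inverse of $T^{\sigma_1}$. By Theorem \ref{thm:tan}, $1-ST^{\sigma_0}$ projects $H^\sigma$ onto $H_0^\sigma$ for every $\sigma\in[\sigma_0,\sigma_1]$. Theorems \ref{C} and \ref{B} then give
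\[[H_0^{\sigma_0},H_0^{\sigma_1}]_\theta=H_0^{\sigma_\theta}\neq H_{00}^{\sigma_\theta}.\]

(a)$\Leftrightarrow$(d). By duality, the part of (d) with $\sigma_1\leq0$ is equivalent to (c) for the exponent $p'$, and hence to (a). The part with $\sigma_0\geq0$ holds by Theorem \ref{C}. It remains to deduce the case $\sigma_0<0<\sigma_1$ from these two. Put
\[B_1=H^{\sigma_0},\qquad B_2=\tH^{\sigma_0/2},\qquad B_3=L^p,\qquad B_4=H^{\sigma_1}.\]
Then $B_2=[B_1,B_3]_{1/2}$ by the first part, and $B_3=[B_2,B_4]_\eta$ with $\eta=|\sigma_0|/(|\sigma_0|+2\sigma_1)$ by Theorem \ref{C}. Wolff's theorem gives $[H^{\sigma_0},H^{\sigma_1}]_\theta=L^p$ for the $\theta$ with $\sigma_\theta=0$. Reiteration reduces every other $\theta$ to the couple $(H^{\sigma_0},L^p)$ or the couple $(L^p,H^{\sigma_1})$.\hfill$\square$

\section{Examples}

\subsection{Self-similar measures}
Let $\mu$ be self-similar with arbitrary positive weights $\mu_i$. Then $\mu^u=\mu$ for all $u$, so (\textbf{B1}) holds. Also
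\[v_\omega(s)\asymp s^{d_\omega},\qquad d_\omega=\frac{2\log\mu_w}{\log(r_w\mu_w)}.\]
Thus all the statements in Theorem \ref{D} hold, without (\textbf{A1}) or (\textbf{A2}).

The tangents take a familiar form. Let $0<\sigma\leq2k$ and $\alpha_w=(r_w\mu_w)^{\sigma/2}\mu_w^{-1/p}$. Let $\tilde E_w$ be the sum of the generalized eigenspaces of $A_w$ on $\cH_{k-1}$ for the eigenvalues with $|\lambda|>\alpha_w$. Put $\Gamma_w(u)=\limsup_i\|A_w^iu\|_p^{1/i}$. By Theorem \ref{A}, a function $f\in H^z$ lies in $H_0^z$ exactly when $\Gamma_w(f\circ F_\tau)\leq\alpha_w$ for all $\omega=\tau\dot w\in\cP$.

For any $f\in H^z$, Theorem \ref{thm:tan} gives $n$ and $h\in X_n$ with $f-E_nh\in H_0^z$. Take the spectral component of $h\circ F_\tau\circ F_w^{\iota_\omega(n)}$ in $\tilde E_w$, and apply $A_w^{-\iota_\omega(n)}$ to it. We obtain $T_\omega f\in\tilde E_w$ with $\Gamma_w(f\circ F_\tau-T_\omega f)\leq\alpha_w$. This element is unique, because $\Gamma_w>\alpha_w$ on $\tilde E_w\setminus\{0\}$. Therefore
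\[H_0^{\sigma,p}=\{f\in H^{\sigma,p}:T_\omega f=0,\ \forall\omega\in\cP\}.\]
For $p=2$ under (\textbf{A2}), $T_\omega f$ is the tangent of \cite{CQ2}. Indeed, the difference $e\in\tilde E_w$ of the two satisfies $\|A_w^ie\|_2=o(|\lambda|^i)$ for every eigenvalue $\lambda$ of $A_w$ on $\tilde E_w$, so $e=0$.

\subsection{The Kusuoka measure}
Let $K$ be the Sierpinski gasket with $r_i=\frac35$. Let $h_1,h_2$ be a real orthonormal basis, for the energy, of the harmonic functions modulo constants. The Kusuoka measure \cite{Ku} is the atomless measure with
\[\mu(K_u)=\tfrac12r_u^{-1}\sum_{m=1}^2\cE(h_m\circ F_u,h_m\circ F_u).\]
It is not self-similar in the above sense. Each $A_i$ is self-adjoint for the energy, with eigenvalues $\frac35$ and $\frac15$. Hence $\mu(K_{ui})\geq\frac1{15}\mu(K_u)$, which gives (\textbf{B1}). Also $\mu(K_{i^n})=\frac12\big((3/5)^n+15^{-n}\big)$, which gives $v_\omega(s)\asymp s$. We obtain the following.

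\begin{theorem}
For the Kusuoka measure on the Sierpinski gasket, both descriptions of $H_0^{\sigma,p}$ in Theorem \ref{A} hold, and so do (c) and (d) of Theorem \ref{D}. The critical orders are exactly
\[\frac1p+j\quad\text{and}\quad\frac1p+\frac{\log5}{\log(5/3)}+2j,\qquad j\in\mathbb{Z}_+.\]
\end{theorem}

\subsection{Intervals of critical orders}
Divide $K=[0,1]$ into thirds, with $r_i=\frac13$. Let $\mu$ make the ternary digits independent. The $n$-th digit has law $(\frac19,\frac79,\frac19)$ if $2^i\leq n<2^i+i$ for some $i$, and the uniform law otherwise. Then (\textbf{B1}) holds.

Each step towards an endpoint multiplies the pair (measure, $\rho$) by $(3^{-1},3^{-1})$ or by $(3^{-2},3^{-3/2})$. Both kinds of step occur in arbitrarily long runs. So $I_\omega=I_q=[1,\frac43]$. Since $\mathcal{B}_\omega=\{1\}$,
\[\cC_2=\big([\tfrac12,\tfrac23]\cup[\tfrac43,\tfrac32]\big)+2\mathbb{Z}_+.\]
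By Theorem \ref{D}, each formula in (\ref{eq:CQ}) fails for some orders. Nevertheless $\log v_\omega(s)/\log s\to1$. So the existence of a pointwise dimension cannot replace condition (a).

\section{On the assumption (\textbf{B1})}

We do not claim that (\textbf{B1}) is the weakest hypothesis for Theorem \ref{C}. Some hypothesis is needed, however, even for integer orders on the interval.

\begin{proposition}
Let $K=[0,1]$ have the usual energy and the admissible measure $d\mu=dx/(x\log^2(e/x))$. Then $[L^p,W^{4,p}]_{1/2}\neq W^{2,p}$.
\end{proposition}
\textit{Proof.} Equality would imply $\|\Delta f\|_p^2\lesssim\|f\|_p\|f\|_{W^{4,p}}$. Put $Vu(x)=\int_x^1(y-x)u(y)d\mu(y)$, so that $\Delta Vu=u$. For small $\varepsilon$, let $f=V^21_{[\varepsilon/2,\varepsilon]}$ and $L=\log(e/\varepsilon)$. We have
\[\mu[0,\varepsilon/4]\asymp\mu[0,\varepsilon]=L^{-1},\qquad\mu[\varepsilon/2,\varepsilon]\asymp L^{-2},\qquad\int_0^\varepsilon y\,d\mu(y)\leq\varepsilon L^{-2}.\]
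The functions $f$ and $\Delta f$ are supported in $[0,\varepsilon]$. They satisfy $0\leq\Delta f\leq\varepsilon L^{-2}$ and $0\leq f\leq\varepsilon^2L^{-4}$, while $\Delta f\gtrsim\varepsilon L^{-2}$ on $[0,\varepsilon/4]$. Hence
\[\|\Delta f\|_p^2\gtrsim\varepsilon^2L^{-4-2/p},\qquad\|f\|_p\|f\|_{W^{4,p}}\lesssim\varepsilon^2L^{-4-3/p}.\]
Letting $\varepsilon\to0$ gives a contradiction.\hfill$\square$

\end{document}
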